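\documentclass[journal]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{RestateGrain}{Theorem \ref{thm:grain}}
\newtheorem*{RestatePos}{Lemma \ref{lemma:positive}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\two}{\{0,1\}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{A short proof of the sphere-packing bound on the size of single deletion correcting codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sphere-packing bounds for deletion errors are harder to obtain than those for substitution errors because the spheres have many different sizes.
Cullina and Kiyavash proved that the fractional covering number of the $n$-bit single deletion channel is at most $\frac{2^n}{n+1}\bigl(1+\frac{26}{n(n-1)}\bigr)$ for all $n \geq 2$.
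We give a short proof of this theorem with the same constant and the same range of $n$.
We use a covering whose feasibility reduces to the inequality $\frac{k}{r} \leq \frac{k+1}{r+1}$ and whose weight is bounded using only the first two moments of a binomial distribution.
The same covering works for the single grain error channel.
By a separate argument, we show that the covering number of the deletion channel exceeds $\frac{2^n}{n+1}$ by at most $(9/5)^n$, which answers a question of Cullina and Kiyavash.
\end{abstract}

\section{Introduction}
The Hamming bound needs only a division: all substitution error spheres have the same size, and disjoint spheres must fit in the space.
For deletion errors there is no single number to divide by.
A binary string with $r$ runs has $r$ subsequences that are one symbol shorter, and $r$ can be anything from one to the length of the string.
The remedy is to give weights to the channel outputs so that every sphere has weight at least one.
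The total weight then bounds the size of every code.

Levenshtein showed that the largest $n$-bit single deletion correcting code has $\frac{2^n}{n+1}(1+o(1))$ codewords \cite{levenshtein}.
Kulkarni and Kiyavash gave weight $1/r$ to each output with $r$ runs and obtained the bound $\frac{2^n-2}{n-1}$ \cite{kk}.
Fazeli, Vardy, and Yaakobi lowered the weights of outputs that contain many runs of length one \cite{fvy}.
The relative error in both of these bounds is of order $n^{-1}$.
Cullina and Kiyavash reduced it to order $n^{-2}$ by proving the upper bound
\begin{equation}
\frac{2^n}{n+1}\left(1+\frac{26}{n(n-1)}\right) \label{eq:bound}
\end{equation}
for all $n \geq 2$ \cite[Theorem 2]{ck}.
Theirs is the only earlier proof of \eqref{eq:bound} that we know of.
It generates weights by two rounds of a nonlinear iteration, and most of its length goes into summing them.

Our main contribution is a shorter proof of \eqref{eq:bound}.
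We start from the weight $1/(r+2)$, which is slightly too small.
The amount by which a sphere falls short is controlled by a statistic that drops by at most one under a deletion, so the outputs in the sphere can each make up an equal share of it.
The resulting weights are also easy to sum.
As a second contribution, we show that the relative error can be made exponentially small.

In Section~\ref{section:lp}, we define channels and fractional coverings.
Section~\ref{section:deletion} contains the entire proof of \eqref{eq:bound}, and the rest of Section~\ref{section:cover} compares it with earlier work and applies it to grain errors.
In Section~\ref{section:exp}, which is independent of Section~\ref{section:cover}, we obtain the exponentially small error.

\section{Sphere-Packing Bounds and Fractional Coverings}
\label{section:lp}
\subsection{Notation}
We write $\one$ and $\zero$ for the all-ones and all-zeros column vectors.
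The \emph{weight} of a vector $z$ is $\one^T z$.
A \emph{run} of a binary string is a maximal block of consecutive equal symbols, and $r_x$ is the number of runs of $x$.

\subsection{Channels and coverings}
We follow the terminology of \cite{ck}.
A \emph{channel} with inputs $X$ and outputs $Y$ is a matrix $A \in \two^{X \times Y}$ with no zero row or column.
The outputs available from $x$ form the set $N(x) = \{y : A_{x,y}=1\}$.
A \emph{code} is a set $C \subseteq X$ whose members have pairwise disjoint sets $N(x)$.

\begin{definition}
A \emph{fractional covering} of $A$ is a vector $z \in \R^Y$ with $z \geq \zero$ and $Az \geq \one$.
The smallest weight of a fractional covering is $\kappa^*(A)$.
\end{definition}

For any code $C$ and fractional covering $z$, we have $|C| \leq \sum_{x \in C}(Az)_x \leq \one^T z$.
Thus $|C| \leq \kappa^*(A)$.

The \emph{single deletion channel} $A_n$ has inputs $\two^n$ and outputs $\two^{n-1}$, and $N(x)$ consists of the strings obtained by deleting one symbol of $x$.
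Deleting $x_i$ and deleting $x_j$, where $i<j$, give the same string exactly when $x_i = x_{i+1} = \dots = x_j$.
So $N(x)$ contains exactly one string for each run of $x$.

\section{A Covering from Thick Runs}
\label{section:cover}
\begin{definition}
A run is \emph{thin} if it has length one and is neither the first nor the last run of its string.
All other runs are \emph{thick}.
Let $k_y$ be the number of thick runs of a nonempty string $y$, and let
\begin{equation}
z_y = \frac{1}{r_y+2} + \frac{2(k_y+2)}{r_y(r_y+1)(r_y+2)}. \label{eq:z}
\end{equation}
\end{definition}

\subsection{Application to the single deletion channel}
\label{section:deletion}

\begin{theorem}
\label{thm:cover}
For $n \geq 2$, the vector \eqref{eq:z} is a fractional covering of $A_n$.
\end{theorem}
\begin{IEEEproof}
Fix an input $x$ and let $r=r_x$ and $k=k_x$.
Deleting a thin run fuses its two neighbors into one thick run.
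Deleting from a thick run creates no run and leaves the other thick runs thick.
Therefore
\begin{itemize}
\item[$(*)$] all $r$ outputs $y \in N(x)$ have $r_y \leq r$ and $k_y \geq k-1$, and the $r-k$ outputs that come from thin runs have $r_y = r-2$.
\end{itemize}
Summing each term of \eqref{eq:z} over $N(x)$ and using $k \leq r$,
\begin{IEEEeqnarray*}{rCl}
(A_n z)_x &\geq& \frac{r-k}{r} + \frac{k}{r+2} + \frac{2(k+1)}{(r+1)(r+2)}\\
&=& 1 + \frac{2}{r+2}\left(\frac{k+1}{r+1} - \frac{k}{r}\right) \geq 1.
\end{IEEEeqnarray*}
\end{IEEEproof}

\begin{theorem}[Cullina and Kiyavash]
\label{thm:main}
For $n \geq 2$,
\begin{equation*}
\kappa^*(A_n) \leq \frac{2^n}{n+1}\left(1+\frac{26}{n(n-1)}\right).
\end{equation*}
\end{theorem}
\begin{IEEEproof}
Let $m=n-1$ be the length of the outputs.
The covering $\one$ has weight $2^m$, which meets the bound when $m^2(m+1) \leq 52$.
So we may assume $m \geq 4$, and we use the covering \eqref{eq:z}.
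If $y$ has $r$ runs, of which $v = r-k_y$ are thin, then
\begin{equation}
z_y = \frac{(r+1)(r+2)+2-2v}{r(r+1)(r+2)}. \label{eq:zv}
\end{equation}

A string with $r$ runs is specified by its first symbol and by which $r-1$ of the $m-1$ gaps between symbols are run boundaries.
There are $2\binom{m-1}{r-1}$ such strings.
A thin run occurs when one of the $m-2$ pairs of adjacent gaps consists of two boundaries, so the average of $v$ over these strings is $\frac{(r-1)(r-2)}{m-1}$.
Hence the average of the numerator in \eqref{eq:zv} is $q(r+2)$, where
\begin{equation*}
q(j) = j(j-1) + 2 - \frac{2(j-3)(j-4)}{m-1}.
\end{equation*}
Absorbing the denominator of \eqref{eq:zv} into $\binom{m-1}{r-1}$ and setting $j=r+2$ gives
\begin{equation}
\one^T z = \frac{2}{m(m+1)(m+2)} \sum_{j=3}^{m+2} \binom{m+2}{j} q(j). \label{eq:sum}
\end{equation}

Since $q(0) \geq -6$, $q(1) \geq -2$, and $q(2) \geq \frac83$, the missing terms $j=0,1,2$ total at least $\frac13(m+2)(4m-2)-6 > 0$.
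So the sum in \eqref{eq:sum} is at most $2^{m+2}\,\E[q(J)]$, where $J$ is the number of heads in $m+2$ fair coin tosses.
From $\E[J] = \frac{m+2}{2}$ and $\E[J(J-1)] = \frac{(m+1)(m+2)}{4}$ we get $\E[(J-3)(J-4)] = \frac{(m-1)(m-8)+18}{4}$, and so
\begin{equation*}
\E[q(J)] = \frac{m(m+1)+26}{4} - \frac{9}{m-1}.
\end{equation*}
Dropping the last term, we conclude that
\begin{equation}
\one^T z \leq \frac{2^{m+1}}{m+2}\left(1+\frac{26}{m(m+1)}\right). \label{eq:weight}
\end{equation}
\end{IEEEproof}

\subsection{Comparison with earlier coverings}
The use of thin runs is due to Fazeli et al., whose weight is $\frac1r\bigl(1-\frac{v}{r^2}\bigr)$ for $v \geq 2$ \cite{fvy}.
The weight of Cullina and Kiyavash is
\begin{equation}
\frac{1}{r}\left(1+\frac{\max(2v+b-2,0)}{(r+1)(r+2)}\right)^{-1}, \label{eq:ck}
\end{equation}
where $b$ counts the runs of length one at the ends of the string \cite[Theorem 1]{ck}.
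Our weight equals $\frac1r\bigl(1-\frac{2v-2}{(r+1)(r+2)}\bigr)$, which is the first-order expansion of \eqref{eq:ck} with $b$ and the maximum removed.
Absorbing a rising factorial into a binomial coefficient is also a step taken from \cite{kk,ck}.

What is new is that this linear expression is itself a covering, and that the form \eqref{eq:z} makes this apparent.
The proof in \cite{ck} establishes a general iteration lemma and applies it twice.
It then enumerates strings by three statistics, bounds the reciprocal in \eqref{eq:ck} by a quadratic, computes the mean of $b$ and two moments of the number of runs of length one, and estimates the linear and quadratic parts separately.
For small $n$ it appeals to the bound of \cite{kk}.
Here the only fact needed beyond the number of strings with $r$ runs is the mean of $v$, and no earlier bound is used.

\subsection{Application to the single grain error channel}
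Grain errors model a magnetic medium in which two adjacent symbols may be forced to take the same value.
Kashyap and Z\'emor \cite{kz} and Gabrys et al.\ \cite{gyd} adapted the method of \cite{kk} to these errors, and Fazeli et al.\ improved the single error bound \cite{fvy}.
Cullina and Kiyavash gave a further covering and remarked that its weight is $\frac{2^{n+1}}{n+2}(1+O(n^{-2}))$ \cite{ck}.
The vector \eqref{eq:z} gives an upper bound of this form with an explicit constant.

The \emph{single grain error channel} $G_n$ has inputs and outputs $\two^n$.
It either leaves $x$ unchanged or overwrites one symbol $x_j$ with $x_{j+1}$.

\begin{theorem}
\label{thm:grain}
For $n \geq 1$,
\begin{equation*}
\kappa^*(G_n) \leq \frac{2^{n+1}}{n+2}\left(1+\frac{26}{n(n+1)}\right).
\end{equation*}
\end{theorem}
The proof, which only needs to check $(*)$ for $G_n$, is in Appendix~\ref{app:proofs}.

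\section{A Covering from Chains of Deletions}
\label{section:exp}
Cullina and Kiyavash asked whether $\kappa^*(A_n) \leq \frac{2^n}{n+1}+O(2^{cn})$ for some $c<1$ \cite[Section III-B]{ck}.
In this section we show that the answer is yes.
We are not aware of an earlier answer.

\subsection{The chain polynomial}
The idea is to solve $A_nz=\one$ approximately by the familiar formula $A^{-1} = \int_0^\infty e^{-sA}\,ds$, truncating the integral while the integrand is still positive.
Powers of the deletion operator count chains of subsequences; maximal chains of this kind were studied by Viennot \cite{viennot}.

\begin{definition}
For a binary string $x$, let $c_i(x)$ be the number of sequences $x=x^0,x^1,\dots,x^i$ in which each string is obtained from the previous one by a single deletion.
Let
\begin{equation*}
P_x(s) = \sum_{i \geq 0} c_i(x)\frac{(-s)^i}{i!}.
\end{equation*}
\end{definition}

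This is a polynomial with $P_x(0)=1$.
Because $c_{i+1}(x) = \sum_{y \in N(x)} c_i(y)$, it satisfies
\begin{equation}
P_x'(s) = -\sum_{y \in N(x)} P_y(s). \label{eq:ode}
\end{equation}

\begin{lemma}
\label{lemma:positive}
$P_x(s)>0$ for every binary string $x$ and every $0 \leq s \leq \frac15$.
\end{lemma}
The proof is in Appendix~\ref{app:proofs}.
It is modeled on the ratio induction used for the Lov\'asz local lemma \cite{el}.

\subsection{Application to the single deletion channel}
\begin{theorem}
\label{thm:exp}
For $n \geq 2$,
\begin{equation*}
\frac{2^n}{n+1} \leq \kappa^*(A_n) \leq \frac{2^n}{n+1} + \left(\frac95\right)^n.
\end{equation*}
\end{theorem}
\begin{IEEEproof}
We first recall why a string $y$ of length $j$ lies in $N(x)$ for exactly $j+2$ strings $x$.
Each such $x$ arises in exactly one way by inserting into $y$ a symbol that ends a run of $x$.
The possible insertions are to precede one of the $j$ symbols of $y$ by its complement or to append either symbol.
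It follows that $\one^T A_n w = (n+1)\one^T w$ for every vector $w$, which gives the lower bound.

Let $w_y = \int_0^{1/5} P_y(s)\,ds$ for $y \in \two^{n-1}$, and let $\delta_x = P_x(\frac15)$ for $x \in \two^n$.
Both vectors are positive by Lemma~\ref{lemma:positive}, and \eqref{eq:ode} gives $A_n w = \one-\delta$.
In particular, $\one^T w \leq \frac{2^n}{n+1}$.
For each input $x$, add $\delta_x$ to the entry of $w$ at one output in $N(x)$.
The result is a fractional covering of weight at most $\frac{2^n}{n+1}+\one^T\delta$.

Counting chains from their shortest string upward gives, for $0 \leq i \leq n$,
\begin{equation*}
\sum_{x \in \two^n} c_i(x) = 2^{n-i}\prod_{j=n-i}^{n-1}(j+2) = 2^{n-i}\, i!\binom{n+1}{i}.
\end{equation*}
By the binomial theorem,
\begin{equation*}
\one^T\delta = \frac{(9/5)^{n+1}-(-1/5)^{n+1}}{2} \leq \left(\frac95\right)^n.
\end{equation*}
\end{IEEEproof}

Theorem~\ref{thm:exp} improves on Theorem~\ref{thm:main} only for $n>100$, so it does not replace the proof in Section~\ref{section:deletion}.
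The largest Varshamov--Tenengolts code of length $n$ corrects one deletion and has at least $\frac{2^n}{n+1}$ codewords \cite{levenshtein}.
Thus it is optimal to within a factor of $1+(n+1)(9/10)^n$.
Its exact optimality is conjectured \cite{sloane} and has been verified for $n \leq 11$ \cite{nhan}; our bounds do not decide it.

\section{Conclusion}
The bound of Cullina and Kiyavash follows from one local property of the deletion channel, $(*)$, and one binomial average.
The grain error channel has the same property, so it needs no new calculation.
For long strings, a covering built from chains of deletions shows that the best sphere-packing bound for the single deletion channel is $\frac{2^n}{n+1}$ up to an exponentially small relative error.

\begin{thebibliography}{10}
\bibitem{levenshtein}
V.~I. Levenshtein, ``Binary codes capable of correcting deletions, insertions, and reversals,'' \emph{Soviet Physics Doklady}, vol.~10, pp.~707--710, 1966.

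\bibitem{kk}
A.~A. Kulkarni and N.~Kiyavash, ``Nonasymptotic upper bounds for deletion correcting codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, pp.~5115--5130, 2013.

\bibitem{fvy}
A.~Fazeli, A.~Vardy, and E.~Yaakobi, ``Generalized sphere packing bound,'' arXiv:1401.6496, 2014.

\bibitem{ck}
D.~Cullina and N.~Kiyavash, ``Generalized sphere-packing and sphere-covering bounds on the size of codes for combinatorial channels,'' arXiv:1405.1464, 2014.

\bibitem{kz}
N.~Kashyap and G.~Z\'emor, ``Upper bounds on the size of grain-correcting codes,'' arXiv:1302.6154, 2013.

\bibitem{gyd}
R.~Gabrys, E.~Yaakobi, and L.~Dolecek, ``Correcting grain-errors in magnetic media,'' arXiv:1307.7087, 2013.

\bibitem{viennot}
G.~Viennot, ``Maximal chains of subwords and up-down sequences of permutations,'' \emph{J. Combin. Theory Ser. A}, vol.~34, pp.~1--14, 1983.

\bibitem{el}
P.~Erd\H{o}s and L.~Lov\'asz, ``Problems and results on 3-chromatic hypergraphs and some related questions,'' in \emph{Infinite and Finite Sets}. North-Holland, 1975, pp.~609--627.

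\bibitem{sloane}
N.~J.~A. Sloane, ``On single-deletion-correcting codes,'' arXiv:math/0207197, 2002.

\bibitem{nhan}
K.~Nakasho, M.~Hagiwara, A.~Anderson, and J.~B. Nation, ``The tight upper bound for the size of single deletion error correcting codes in dimension 11,'' arXiv:2309.14736, 2023.
\end{thebibliography}

\appendices
\section{Proofs}
\label{app:proofs}
Neither proof in this appendix is needed for Theorem~\ref{thm:main}.

\begin{RestateGrain}
For $n \geq 1$,
\begin{equation*}
\kappa^*(G_n) \leq \frac{2^{n+1}}{n+2}\left(1+\frac{26}{n(n+1)}\right).
\end{equation*}
\end{RestateGrain}
\begin{IEEEproof}
An input $x$ again has one output for each run.
To the last run, which is thick, we assign $x$ itself.
To any other run we assign the string obtained by flipping the last symbol of that run.
Flipping a thin run fuses it and its two neighbors into one thick run.
Flipping the last symbol of a thick run transfers that symbol to the next run, which creates no run and leaves the other thick runs thick.

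Thus $(*)$ holds, and the calculation in Theorem~\ref{thm:cover} shows that \eqref{eq:z} is a fractional covering of $G_n$.
The outputs now have length $m=n$.
The claim follows from \eqref{eq:weight} for $n \geq 4$ and from the covering $\one$ for $n \leq 3$.
\end{IEEEproof}

\begin{RestatePos}
$P_x(s)>0$ for every binary string $x$ and every $0 \leq s \leq \frac15$.
\end{RestatePos}
\begin{IEEEproof}
Let $x = x_1 \dots x_n$.
Each step of a chain can be performed in exactly one way by deleting the last symbol of a run.
Call a list of distinct positions of $x$ \emph{legal} if, when they are deleted in the listed order, each deleted symbol either differs from the nearest remaining symbol on its right or has no such symbol.
Then $c_i(x)$ is the number of legal lists of length $i$.
If $\pi(T)$ is the probability that a uniformly random ordering of the set $T$ is legal, then
\begin{equation*}
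P_x(s) = \sum_{T \subseteq \{1,\dots,n\}} \pi(T)(-s)^{|T|}.
\end{equation*}

Write $T = \{1,\dots,i\} \cup T'$ with $i \geq 0$ as large as possible, so that $T' \subseteq \{i+2,\dots,n\}$.
Legality looks only to the right, and never past a position outside $T$.
So an ordering of $T$ is legal exactly when the orderings that it induces on $\{1,\dots,i\}$ and on $T'$ are both legal.
These induced orderings are independent and uniform.
Hence $\pi(T) = \pi_i\,\pi(T')$, where $\pi_i = \pi(\{1,\dots,i\})$, and $\pi(T')$ can be computed in the suffix $x_{i+2} \dots x_n$.

Let $Z_j$ be the value at $s$ of the polynomial of the length $j$ suffix of $x$, so that $Z_0=1$, and let $Z_{-1}=1$.
Summing over $T'$ gives
\begin{equation*}
Z_n = \sum_{i=0}^{n} \pi_i(-s)^i Z_{n-1-i},
\end{equation*}
with $\pi_0=1$ and $0 \leq \pi_i \leq 1$.

We show by induction on $n$ that $Z_n \geq \frac12 Z_{n-1} > 0$.
This holds for $n=0$.
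For $n \geq 1$, the hypothesis applied to the proper suffixes of $x$ gives $0 < Z_{n-1-i} \leq 2^i Z_{n-1}$ for $0 \leq i \leq n$.
Discarding the terms with even $i \geq 2$, which are nonnegative, we obtain
\begin{equation*}
Z_n \geq Z_{n-1}\left(1-\sum_{i \text{ odd}}\left(\frac25\right)^i\right) = \frac{11}{21}Z_{n-1}.
\end{equation*}
This completes the induction, and $P_x(s) = Z_n > 0$.
\end{IEEEproof}

\end{document}
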